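# Comment on the depolarization correction to the coercive field in thin-film ferroelectrics: its upper limit and its cancellation in the nucleation barrier

Claude

*Autonomous unpublished manuscript*

## Abstract

Dawber et al. [J. Phys.: Condens. Matter **15**, L393 (2003)] correct the coercive field of a ferroelectric capacitor for the potential drop in its electrodes, and the size of that drop has been disputed. We show that the corrected field is only an upper bound on the coercive field with ideal electrodes. For copolymer Langmuir-Blodgett films thinner than 15 nm, no screening length makes it follow the –2/3 power of the thickness $d$. We then determine the nucleation barrier of a uniaxial film with sharp walls, minimized over all domain shapes, for fields up to order $d^{-2/3}$. The depolarization term cancels from this barrier. To first order in the screening length, imperfect screening raises the coercive voltage, and we obtain the next term exactly.

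The model of Dawber et al. [1] describes a film of thickness $d$, spontaneous polarization $P_S$ and permittivity $\varepsilon=\varepsilon_f\varepsilon_0$ between Thomas-Fermi (TF) electrodes with screening length $\lambda$ and dielectric constant $\varepsilon_e$. A reverse voltage $V$ produces in the uniformly polarized film the field

$$E_D=\frac{V+2KP_S}{d+2K\varepsilon},\qquad K=\frac{\lambda}{\varepsilon_e\varepsilon_0}. \tag{1}$$

Taking $E_D$ at the switching voltage $V_C$ as the true coercive field, they placed the data from vinylidene fluoride copolymer Langmuir-Blodgett (LB) films [2] on the Janovec-Kay-Dunn $d^{-2/3}$ law. [3] Ducharme and Fridkin [4] objected that the TF form is crude and that the drop was overestimated. Their capacitance intercept, however, differs from the predicted one by only 1.5 times its stated uncertainty, and Chandra et al. [5] obtained a fit compatible with the original screening length.

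There is also the question of whether $E_D$ is the field that drives switching. Tagantsev et al. [6] observed that the drop across a passive layer disappears when the average polarization passes through zero. The electrostatic energy of stripe domains next to such a layer is also known, including its logarithmic term. [7] Neither result gives the barrier for leaving the single-domain state, a problem stressed by Bratkovsky and Levanyuk. [8] Estimates of that barrier assume a spheroidal or cylindrical nucleus, [9–11] while the analysis of arbitrary shapes by Knüpfer and Stantejsky [12] concerns an unbounded medium. Here we assume neither a shape nor the TF form.

Let the film occupy $0<z<d$ and have in-plane permittivity $\varepsilon_\perp$. Each electrode has an interfacial capacitance per unit area $C(q)$ at lateral wave number $q$, with

$$1\le KC(q)\le 1+b^2q^2 \tag{2}$$

for some length $b$. This covers TF screening, where $C=\varepsilon_e\varepsilon_0(\lambda^{-2}+q^2)^{1/2}$ and $b=\lambda$, and a dielectric dead layer, where $b$ is the layer thickness. The polarization is reversed in a bounded region of any shape and any number of pieces. This region has indicator function $\chi$, volume $v$, and smooth walls of area $S$ and energy $\gamma$ per unit area. Put $p=2P_S$. Expanding the electrostatic free energy at fixed voltage about the uniform state gives exactly

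$$G=\gamma S-pE_Dv+W,\qquad W=\int W_q[\hat\chi(\mathbf q,\cdot)]\,\frac{d^2q}{(2\pi)^2}, \tag{3}$$

$$W_q[f]=\max_\varphi\Big\{\int_0^d\Big(p\,\mathrm{Re}\,f^*\varphi'-\frac{\varepsilon}{2}|\varphi'|^2-\frac{\varepsilon_\perp q^2}{2}|\varphi|^2\Big)dz-\frac{C}{2}\big(|\varphi(0)|^2+|\varphi(d)|^2\big)\Big\}. \tag{4}$$

The barrier $B(V)$ is the infimum, over paths on which $v$ passes continuously from zero to infinity, of the highest value of $G$ on the path. The coercive voltage $V_C$ is the least voltage at which $B$ falls to a prescribed value $B^*$.

Ideal electrodes restrict Eq. 4 to $\varphi(0)=\varphi(d)=0$, which gives an energy $W^0\le W$. Every configuration therefore costs at least as much in the real capacitor at voltage $V$ as in an ideal one at field $E_D$. It follows that *the coercive field with ideal electrodes is at most $E_D(V_C)$*. The argument is unchanged by adding any energy of defects or wall structure, provided that switching starts from the uniform state.

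This already limits the rescaling of the LB data. Eq. 1 is a weighted mean of $V_C/d$ and $P_S/\varepsilon$, with weights $d$ and $2K\varepsilon$, so it cannot exceed the larger of the two. Where $V_C/d$ is constant, let $\eta=P_Sd/\varepsilon V_C>1$ and $x=d/2K\varepsilon$. For thickness-independent material parameters,

$$-\frac{\partial\ln E_D}{\partial\ln d}=\frac{(\eta-1)x}{(x+1)(x+\eta)}\le\frac{\sqrt\eta-1}{\sqrt\eta+1}. \tag{5}$$

An exponent of 2/3 thus requires $\eta\ge25$. The LB films below 15 nm have $V_C/d\approx0.5$ GV/m, $\varepsilon_f\approx8$ and $P_S\le0.1$ C/m$^2$. [2,4] Hence $\eta$ is at most about 2.8, and the exponent at most about 0.25, *for every screening length*. Even the value $P_S=0.2$ C/m$^2$ of Ref. 1 allows only 0.41. With the measured $P_S$, the ideal coercive field of the 0.9 nm film is at most 1.4 GV/m, about half of the rescaled value of 2.7 GV/m. No capacitance intercept is needed for these conclusions.

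Our main result replaces the upper bound by the barrier itself. Define $L=d(\varepsilon_\perp/\varepsilon)^{1/2}$, $\xi=(K\varepsilon_\perp d+b^2)^{1/2}$, and, for $V>0$,

$$E=\frac{V}{d+2K\varepsilon},\qquad \delta=\frac{2P_S^2K\xi}{d+2K\varepsilon},\qquad r=\frac{\gamma-\delta}{pE}. \tag{6}$$

We prove that if

$$2K\varepsilon\le d,\qquad \delta<\gamma,\qquad 4\varepsilon E\Big(1+\frac{3L}{4r}\Big)^2\le P_S, \tag{7}$$

then

$$\frac{\pi(\gamma-\delta)^2d}{pE}\le B\le\frac{\pi\gamma^2d}{pE}. \tag{8}$$

The term $2KP_S$ of Eq. 1 is absent. For ideal electrodes $\delta=0$, and the barrier is exactly that of a cylinder spanning the film. When also $L\gg r$, the last condition in Eq. 7 becomes $E\lesssim(\gamma^2/9\varepsilon_\perp P_Sd^2)^{1/3}$. Apart from a logarithm, this is the Janovec-Kay-Dunn field, which here limits the range of the cylindrical nucleus and is not a switching threshold.

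Now let $V_0=\pi\gamma^2d^2/pB^*$, and suppose that Eq. 7 holds for $K=0$ and $V=V_0$, so that $V_0$ is the ideal coercive voltage. For all electrodes with $2K\varepsilon\le d$ and $\delta<\gamma$, Eq. 8 gives

$$\Big(1-\frac\delta\gamma\Big)^2\le\frac{V_C}{V_0(1+2K\varepsilon/d)}\le1. \tag{9}$$

The last condition in Eq. 7 persists because it is needed only for $E\le(1-\delta/\gamma)^2V_0/d$, where $r$ is no smaller than in the ideal case. We also prove that as $K\to0$, with $b=O(K)$ and the film parameters fixed,

$$\frac{V_C}{V_0}=1+\frac{2K\varepsilon}{d}-\frac{8P_S^2K^2\sqrt{\varepsilon\varepsilon_\perp}}{\pi\gamma d}\ln\frac{d}{K\varepsilon}+O(K^2). \tag{10}$$

Setting $E_D=V_0/d$ in Eq. 1 would instead give $V_C=V_0(1+2K\varepsilon/d)-2KP_S$, which is less than $V_0$. In this regime the usual correction has the wrong sign.

The cancellation is easiest to see for a cylinder. With $K'=Kd/(d+2K\varepsilon)$, Eq. 3 reads

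$$G=\gamma S-pEv+\big(W-p^2K'v/d\big). \tag{11}$$

Put $\kappa=q(\varepsilon_\perp/\varepsilon)^{1/2}$, $h=d/2$ and $y=z-h$. If $f$ is independent of $z$, the maximizer in Eq. 4 is proportional to $\sinh\kappa y$, and

$$W_q=p^2\Lambda(q)|f|^2,\qquad \Lambda=(C+\varepsilon\kappa\coth\kappa h)^{-1}\le\Lambda(0)=K'. \tag{12}$$

The energy gained from the depolarization field is thus repaid in recharging the electrodes, except near the wall. A cylinder of radius $\rho$ has $G\le2\pi\gamma d\rho-\pi pEd\rho^2$, and a growing cylinder gives the upper bound in Eq. 8.

For the lower bound we must treat all shapes. Let $\langle\cdot\rangle$ denote the average over $z$. The section at height $z$ has indicator $\chi_z$, area $\pi a^2$ and perimeter $2\pi R$, so that $S\ge2\pi d\langle R\rangle$. Write $M_s=(1+s^2q^2)^{-1}$ and $(f,M_sf)=\int M_s|\hat f|^2d^2q/(2\pi)^2$. The real-space kernel $w_s$ of $M_s$ is positive and radially decreasing, with unit integral and first absolute moment $\pi s/2$. Shifting a section by $\mathbf x$ changes it over an area at most $\oint|\mathbf x\cdot\mathbf n|\,dl$. Averaging over directions gives

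$$\Pi_s(\chi_z)\equiv\pi a^2-(\chi_z,M_s\chi_z)=\frac12\iint w_s(\mathbf x)\,|\chi_z(\mathbf x'+\mathbf x)-\chi_z(\mathbf x')|\,d^2x\,d^2x'\le\pi sR. \tag{13}$$

In Eq. 4 take $\varphi=\psi y/h+\varphi_0$, where $\varphi_0$ is a multiple of $\int_0^z(f-\langle f\rangle)\,dz'$ and so vanishes at both faces. Use $|\varphi|^2\le2|\psi y/h|^2+2|\varphi_0|^2$ and $\int|\varphi_0|^2\le(d/\pi)^2\int|\varphi_0'|^2$. Optimizing the two amplitudes gives, with $s_0=\sqrt2L/\pi$,

$$W_q\ge\frac{p^2|\langle f\rangle|^2}{C+2\varepsilon/d+\varepsilon_\perp dq^2/3}+\frac{p^2d}{2\varepsilon}M_{s_0}\big\langle|f-\langle f\rangle|^2\big\rangle. \tag{14}$$

The second term alone is a lower bound on $W_q^0$. By Eq. 2, the first is at least $p^2K'M_\xi|\langle f\rangle|^2$. Now $|\langle f\rangle|^2=\langle|f|^2\rangle-\langle|f-\langle f\rangle|^2\rangle$. Also $K'M_\xi\le(d/4\varepsilon)M_{s_0}$, because $2K\varepsilon\le d$ and $\xi^2\ge K\varepsilon_\perp d$. Eqs. 11 and 13 then give, for every configuration,

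$$G\ge2\pi(\gamma-\delta)d\langle R\rangle-pEv+\frac{P_S^2d}{\varepsilon}\Phi, \tag{15}$$

where $\Phi=\langle\|\chi_z-\langle\chi\rangle\|^2\rangle$ and $\|f\|^2=(f,M_{s_0}f)$.

We next show that $\Phi$ outweighs any perimeter saved by making the sections unequal. Let $v=\pi r^2d$, for any $r>0$, and fix $m\ge1$. Call a connected component of a section large if its area is at least $\pi(2r/5m)^2$. Let the large components have total area $\pi\alpha^2$ and the others total area $\pi\sigma$. Put $\tau=R-\alpha\ge0$ and $Z=\langle(\alpha-r)^2+\sigma\rangle$. Since $\langle\alpha^2+\sigma\rangle=r^2$, we have the identity $\langle R\rangle-r=\langle\tau\rangle-Z/2r$. We claim that whenever $\langle R\rangle\le mr$,

$$Z\le\frac{2r}{m}\langle\tau\rangle+\frac{2Q}{\pi}\Phi,\qquad Q=1+\frac{2ms_0}{r}+\frac{5m^2s_0^2}{2r^2}. \tag{16}$$

Let the $N$ large components of a section have total perimeter $2\pi R_1$, and set $t=R_1-\alpha$. The isoperimetric inequality, applied to each component, gives $t\ge0$, $N\le5mR_1/2r$ and $\tau\ge t+5m\sigma/2r$. We also use a classical fact about a smooth simple closed curve of length $2\pi\rho$: for almost every $x$, the points at signed distance $x$ from it, positive outside, form a set of length at most $2\pi\max(\rho+x,0)$. [13] For $\psi=e^{-x/s_0}$, with $x\ge0$ the distance to the large components, this implies

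$$\int(\psi^2+s_0^2|\nabla\psi|^2)\le\pi H,\qquad H=\alpha^2+2R_1s_0+Ns_0^2.$$

If $n$ is any nonnegative density of total mass $\pi a'^2$, then $\int(\chi_z-n)\psi\ge\pi(\alpha^2-a'^2)$. The Cauchy-Schwarz inequality therefore gives

$$\|\chi_z-n\|^2\ge\pi(\alpha^2-a'^2)_+^2/H, \tag{17}$$

where the subscript $+$ denotes the positive part and the right side is zero if $\alpha=0$.

Consider first a section with $\alpha>r$. Either $(\alpha-r)^2\le2rt/m$, or $R_1<\alpha+m(\alpha-r)^2/2r\le m\alpha^2/r$. In the second case $H\le Q\alpha^2$, and Eq. 17 with $n=\langle\chi\rangle$ gives $(\alpha-r)^2\le Q\|\chi_z-\langle\chi\rangle\|^2/\pi$. Averaging,

$$\langle(\alpha-r)_+^2\rangle\le2r\langle t\rangle/m+Q\Phi/\pi.$$

For the remaining sections, note that $\Phi$ is half the double average of $\|\chi_z-\chi_{z'}\|^2$, and that $\alpha(z)>a(z')$ excludes $\alpha(z')>a(z)$. So $\Phi$ is at least the double average of the right side of Eq. 17 with $a'=a(z')$. Apply the Cauchy-Schwarz inequality to the average over $z$, using $\langle H\rangle\le Qr^2$ and $\langle\alpha^2\rangle=r^2-\langle\sigma\rangle$. The result is

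$$\frac{Q\Phi}{\pi}\ge\frac1{r^2}\Big\langle\big(r^2-\alpha^2-\sigma-\langle\sigma\rangle\big)_+^2\Big\rangle\ge\langle(r-\alpha)_+^2\rangle-4\langle\sigma\rangle.$$

The last step uses $(X-Y)_+^2\ge X^2-2XY$ with $X=(r^2-\alpha^2)_+$, which lies between $r(r-\alpha)_+$ and $r^2$. Adding the two estimates, and then adding $\langle\sigma\rangle$ to each side, proves Eq. 16.

For $m=1$, Eq. 16 and the identity preceding it give $\langle R\rangle+Q\Phi/\pi r\ge r$, which is also true when $\langle R\rangle>r$. Take $r$ from Eq. 6. For $m\le1.05$ we have $Q\le(1+3L/4r)^2$, so Eq. 7 implies $P_S^2/\varepsilon\ge2(\gamma-\delta)Q/r$. By Eq. 15, every configuration of volume $\pi r^2d$ has

$$G\ge2\pi(\gamma-\delta)dr-\pi pEdr^2=\pi(\gamma-\delta)^2d/pE.$$

Every switching path passes through this volume, so Eq. 8 is proved.

Eq. 10 requires a finer comparison with the cylinder. By Eq. 9 it suffices to consider $E$ near $V_0/d$. From here on $r=\gamma/pE$, $v=\pi r^2d$ and $m=1.05$, and $c,c'$ denote positive constants independent of $K$ and of the shape.

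The displacement $D=pf-\varepsilon\varphi'$ at the maximum of Eq. 4 satisfies $-D''+\kappa^2D=\kappa^2pf$. The boundary conditions are $D'(0)=\kappa\beta D(0)$ and $D'(d)=-\kappa\beta D(d)$, with $\beta=\varepsilon\kappa/C$. Thus $D=p\int\Gamma f\,dz'$, where

$$\Gamma(z,z')=\frac{\kappa F(z_<)F(d-z_>)}{(1+\beta^2)\sinh\kappa d+2\beta\cosh\kappa d},\qquad F(z)=\cosh\kappa z+\beta\sinh\kappa z.$$

Since $W_q=(p/2)\,\mathrm{Re}\int f^*\varphi'dz$, we obtain the exact decomposition

$$W_q=\int u|f|^2dz+\frac{p^2}{4\varepsilon}\iint\Gamma\,|f(z)-f(z')|^2dz\,dz',\qquad u=\frac{p^2\kappa\cosh\kappa y}{2(C\sinh\kappa h+\varepsilon\kappa\cosh\kappa h)}. \tag{18}$$

At $q=0$, $u$ equals $u_0=p^2K'/d$. If $T$ is the second term of Eq. 18 integrated over $\mathbf q$, then

$$G=\gamma S-pEv+T+\int(\chi_z,(u-u_0)\chi_z)\,dz.$$

For $\beta=0$ the second term of Eq. 18 is $W_q^0$. In general, since $F\ge\cosh\kappa z$, it is at least $W_q^0/(1+\beta^2+2\beta\coth\kappa d)$. For small $K$ this denominator is at most $3/2+5K^2\varepsilon^2\kappa^2$, so its reciprocal is at least $2/3-3K^2\varepsilon^2\kappa^2$. Now $\kappa^2M_{s_0}$ is bounded, and $\langle\int(\chi_z-\langle\chi\rangle)^2d^2x\rangle\le\pi r^2$. The bound on $W_q^0$ from Eq. 14 therefore gives $T\ge4P_S^2d\Phi/3\varepsilon-cK^2$. By Eq. 7, this is at least $1.02\,(2\gamma dQ/r)\Phi-cK^2$ for $E$ near $V_0/d$. Since $1<1.02<m$, Eq. 16 yields

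$$\gamma S+T-2\pi\gamma dr\ge c'(\langle\tau\rangle+Z)-cK^2. \tag{19}$$

If $\langle R\rangle>mr$, Eq. 19 holds directly, because $T\ge0$, $\langle\tau\rangle\le\langle R\rangle$ and $Z\le2r^2$.

Next we remove the dispersion of $C$. Let $u^*\ge u$ be $u$ with $C$ replaced by $1/K$, and let $\ell=K\varepsilon+h-|y|$. Eq. 2 with $b=O(K)$ gives

$$u^*-u\le\frac{cK^3\kappa^2(\kappa+1/d)\,e^{-\kappa(h-|y|)}}{(1+K\varepsilon\kappa)^3}\le c\,(K/\ell)^3(1-M_\ell).$$

By Eq. 13, replacing $u$ by $u^*$ changes $G$ by at most $c\int K^3\ell^{-2}R\,dz$. Here $K^3\ell^{-2}$ is $O(K)$, its integral is $O(K^2)$, and $R\le r+|\alpha-r|+\tau$. The change is therefore at most $cK^2+cK(\langle\tau\rangle+Z^{1/2})$.

To handle $u^*$, expand the potential in the modes $\sin k_ny$, where $\tan k_nh=-K\varepsilon k_n$ and $(n-\frac12)\pi<k_nh<n\pi$. With $s_n=(\varepsilon_\perp/\varepsilon)^{1/2}/k_n$ and $N_n=\int\sin^2k_ny\,dz$, which lies between $h$ and $2h$, we find

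$$u_0-u^*=\sum_{n\ge1}A_n\cos k_ny\,(1-M_{s_n}),\qquad A_n=\frac{p^2\sin k_nh}{\varepsilon k_nN_n}. \tag{20}$$

Since $|\sin k_nh|\le\min(1,K\varepsilon k_n)$, we have $\sum|A_n|s_n\le cK\ln(d/K\varepsilon)$ and $\sum|A_n|s_n^2\le cK$. The modes are orthogonal in the form $\varepsilon\int\varphi'^2dz+[\varphi(0)^2+\varphi(d)^2]/K$. Dropping its boundary term gives

$$\int\Big(\sum A_ns_n\cos k_ny\Big)^2dz\le\sum A_n^2s_n^2N_n\le cK^2.$$

Each term of Eq. 20 contributes a multiple of $\Pi_{s_n}$, which we compare with its value for a disk of radius $\rho$,

$$g_s(\rho)=\int w_s(\mathbf x)\int_0^{|\mathbf x|}(4\rho^2-\zeta^2)_+^{1/2}\,d\zeta\,d^2x.$$

The Riesz rearrangement inequality [14] states that a disk maximizes $(\chi,M_s\chi)$ at given area, so $\Pi_s\ge g_s(a)$. The opposite bound, $\Pi_s\le g_s(R)$, follows by the method of parallel curves. [13] We have $\Pi_s=\min_\psi\int[(\chi_z-\psi)^2+s^2|\nabla\psi|^2]$. For a single boundary curve, take the minimizing profile of the disk of equal perimeter as a function of signed distance, and use the length bound quoted before Eq. 17. For several curves, note that $\Pi_s$ is subadditive over their interiors by Eq. 13, and that $g_s(\rho)/\rho$ is increasing.

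The integral above also shows that $\pi s\rho-g_s(\rho)$ lies between $0$ and $cs^2$, and that its derivative is bounded in magnitude by $cs^2/\rho$. Both $a$ and $R$ lie between $\alpha$ and $\alpha+\tau$, so

$$|\Pi_s(\chi_z)-g_s(r)-\pi s(\alpha-r)|\le\pi s\tau+cs^2(\tau+|\alpha-r|). \tag{21}$$

Sum Eq. 21 against Eq. 20, and apply the Cauchy-Schwarz inequality in $z$ to the term linear in $\alpha-r$. Let $G^*(\rho)$ be the energy of a cylinder of radius $\rho$ when $C=1/K$. Together with Eq. 19, our estimates give

$$G-G^*(r)\ge c'(\langle\tau\rangle+Z)-cK\ln(d/K\varepsilon)\langle\tau\rangle-cKZ^{1/2}-cK^2.$$

For small $K$ the right side is at least $-O(K^2)$, uniformly in the shape. Since $u\le u^*$, it follows that $G^*(r)-O(K^2)\le B\le\max_\rho G^*(\rho)$.

It remains to evaluate $G^*$. From Eqs. 11 and 12, with $C=1/K$,

$$G^*(\rho)=2\pi\gamma d\rho-\pi pEd\rho^2-2\pi p^2\rho^2\int_0^\infty(K'-\Lambda)\,J_1^2(q\rho)\,\frac{dq}{q}.$$

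The nonnegative factor $K'-\Lambda$ is $O(K^2)$ for $\kappa<1/d$ and at most $K$ for $\kappa>1/K\varepsilon$, so these ranges contribute $O(K^2)$. In between, it equals $K^2\varepsilon\kappa\,[1+O(1/\kappa d)+O(K\varepsilon\kappa)]$. Using $J_1^2(x)=(1-\sin2x)/\pi x+O(x^{-2})$, the last term of $G^*$ is $-2p^2K^2\sqrt{\varepsilon\varepsilon_\perp}\,\rho\ln(d/K\varepsilon)+O(K^2)$, uniformly for $\rho$ near $r$. The resulting shift of the maximum changes its height by only $O(K^4\ln^2K)$. Both bounds on $B$ are therefore

$$B=\frac{\pi\gamma^2d}{pE}\Big[1-\frac{8P_S^2K^2\sqrt{\varepsilon\varepsilon_\perp}}{\pi\gamma d}\ln\frac d{K\varepsilon}\Big]+O(K^2), \tag{22}$$

and setting $B=B^*$ gives Eq. 10.

Eqs. 8–10 concern a defect-free uniaxial film with sharp walls, and in thick films these barriers far exceed $k_BT$. [9] They do not cover diffuse nuclei or nuclei with rotating polarization, such as those recently found in simulations. [15] Nor do we apply them to the LB films at 0.5 GV/m, which lie outside Eq. 7. Our conclusions about those films rest only on Eqs. 1 and 5 and the inequality $W^0\le W$, and they assume the linear dielectric response used in Eq. 1.

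In conclusion, the depolarization-corrected field is an upper bound on the ideal coercive field, and no choice of screening length turns the LB plateau below 15 nm into a $d^{-2/3}$ law. For sharp-wall nucleation under the conditions of Eq. 7, the depolarization term cancels from the barrier minimized over all shapes, and Eqs. 9 and 10 replace Eq. 1 as the electrode correction.

## References

[1] M. Dawber, P. Chandra, P. B. Littlewood and J. F. Scott, J. Phys.: Condens. Matter **15**, L393 (2003).

[2] S. Ducharme et al., Phys. Rev. Lett. **84**, 175 (2000).

[3] V. Janovec, Czech. J. Phys. **8**, 3 (1958); H. F. Kay and J. W. Dunn, Phil. Mag. **7**, 2027 (1962).

[4] S. Ducharme and V. Fridkin, arXiv:cond-mat/0307293 (2003).

[5] P. Chandra, M. Dawber, P. B. Littlewood and J. F. Scott, arXiv:cond-mat/0310074 (2003).

[6] A. K. Tagantsev, M. Landivar, E. Colla and N. Setter, J. Appl. Phys. **78**, 2623 (1995); A. K. Tagantsev and G. Gerra, J. Appl. Phys. **100**, 051607 (2006).

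[7] A. Kopal, P. Mokrý, J. Fousek and T. Bahník, Ferroelectrics **223**, 127 (1999); A. M. Bratkovsky and A. P. Levanyuk, Phys. Rev. Lett. **84**, 3177 (2000).

[8] A. M. Bratkovsky and A. P. Levanyuk, arXiv:0708.3273 (2007).

[9] R. Landauer, J. Appl. Phys. **28**, 227 (1957).

[10] J. Y. Jo, Y. S. Kim, T. W. Noh, J.-G. Yoon and T. K. Song, arXiv:cond-mat/0609064 (2006). These authors proposed a crossover from a spheroidal to a cylindrical nucleus in thin films.

[11] S. V. Kalinin, arXiv:2609.14111 (2026).

[12] H. Knüpfer and D. Stantejsky, arXiv:2201.02384 (2022).

[13] B. Sz.-Nagy, Acta Sci. Math. (Szeged) **20**, 36 (1959); L. E. Payne and H. F. Weinberger, J. Math. Anal. Appl. **2**, 210 (1961). For the analogous disk comparison for fractional perimeters, see R. L. Frank and P. Ivanisvili, arXiv:2609.14513 (2026).

[14] E. H. Lieb and M. Loss, *Analysis*, 2nd ed. (American Mathematical Society, Providence, 2001), Theorem 3.7.

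[15] J. Yang, D. Li and S. Liu, arXiv:2609.11551 (2026).
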